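# Building Compressed Suffix Trees in Entropy-Bounded Time and Space

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that a compressed suffix tree can be built from the raw text in time and space that both shrink with the entropy of the text. Let $n$ be the text length, $\sigma=n^{o(1)}$ the alphabet size, and $H_k$ the empirical entropy of any order $k=o(\log_\sigma n)$. Given a parameter $1/\log n\le\epsilon\le1$, our deterministic algorithm reads the packed text once and returns a compressed suffix tree of $nH_k+o(n\log\sigma)$ bits with polylogarithmic-time operations. It takes
$$O\left(n\cdot\min\{1,\,H_k/\sqrt{\log n}\}+\epsilon^{-2}\,n/\log_\sigma n\right)$$
time and $nH_k+(\epsilon+o(1))\,n\log\sigma$ bits in total, counting both the text and the output.

In particular, the Burrows-Wheeler transform (BWT) and a compressed suffix tree can be built within $nH_k+o(n\log\sigma)$ bits in $O(n\min\{1,\log\sigma/\sqrt{\log n}\})$ time. In this space, the best previous worst-case time for the BWT alone was $O(n\log n/\log\log n)$. Previous algorithms as fast as ours needed $\Theta(n\log\sigma)$ bits of working space.

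**Keywords:** Burrows-Wheeler transform, compressed suffix tree, empirical entropy, synchronizing sets.

## 1 Introduction and Related Work

Compressed text indexes are meant for inputs, such as large sequencing datasets, that barely fit in memory. They can emulate a suffix tree in space close to the high-order empirical entropy $nH_k$ of the text [23, 26]. This benefit is lost if building the index takes several times more memory than keeping it. Much work has therefore gone into computing the BWT [3], the core of these indexes, quickly and in small space.

Prezza and Rosone [22] showed that, once the BWT is available, the other components of Sadakane's compressed suffix tree (CST) can be derived with only $o(n\log\sigma)$ extra bits. Their input is an uncompressed BWT, which has to be computed first. On the whole path from the text to the index, one still had to choose between speed and compression.

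**Compact space.** Belazzougui [2] and Munro et al. [16] build the BWT and the CST in $O(n)$ time and $O(n\log\sigma)$ bits. In the same space, Kempa and Kociumaka build the BWT [9] and a CST [10] in $O(n\min\{1,\log\sigma/\sqrt{\log n}\})$ time; see [11] for recent related constructions. None of these bounds improves when the text is compressible.

**Compressed space.** Hon et al. [7] build a compressed suffix array in $O(n\log n)$ time and $O(n(H_0+1))$ bits. Mäkinen and Navarro [14] reach $nH_k+o(n\log\sigma)$ bits by inserting symbols one at a time into a dynamic sequence, and Russo et al. [24] extend this approach to CSTs. The best worst-case time we know of in this space is $O(n\log n/\log\log n)$, obtained for the BWT by Navarro and Nekrich [19]. Linear time was known only on average, for constant alphabets [21]. For trade-offs in still smaller working space, see Köppl and I [12].

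**Repetitive texts.** If the BWT has $r$ runs, it can be built in $O(n/\log_\sigma n+r\,\mathrm{polylog}\,n)$ time [8], or in $O(n+r\log r)$ time and $O(r)$ words [20]. These bounds are useful when $r$ is much smaller than $n$, which a constant-factor compression ratio does not imply.

For general texts, the choice was thus between:

- $O(n\min\{1,\log\sigma/\sqrt{\log n}\})$ time and $O(n\log\sigma)$ bits, or
- $O(n\log n/\log\log n)$ time and $nH_k+o(n\log\sigma)$ bits.

**Our contributions.** We remove this choice for every alphabet of size $n^{o(1)}$, and we make the running time depend on the entropy as well. Our algorithms are deterministic and read the text once. Their space bounds include everything kept in memory. We build:

1. A CST of $nH_k+o(n\log\sigma)$ bits, in $O(n\min\{1,H_k/\sqrt{\log n}\}+\epsilon^{-2}n/\log_\sigma n)$ time and $nH_k+(\epsilon+o(1))n\log\sigma$ bits (Section 9).
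2. The BWT, in $O(n\min\{1,\log\sigma/\sqrt{\log n}\})$ time. It can be streamed out using $nH_k+o(n\log\sigma)$ bits, or written over the packed text using $o(n\log\sigma)$ extra bits (Section 8).
3. Sadakane's CST, in $O(n(\log\sigma+\epsilon^{-1}\log\log n))$ time and $nH_k+6n+(\epsilon+o(1))n\log\sigma$ bits (Section 9).

With $\epsilon=(\log_\sigma n)^{-1/4}$, contribution (1) has the time of the first option above and the space of the second. With constant $\epsilon$, it is asymptotically faster than [9, 10] whenever $H_k=o(\min\{\log\sigma,\sqrt{\log n}\})$. If moreover $H_k=O(\log\sigma/\sqrt{\log n})$, it takes $O(n/\log_\sigma n)$ time, which is the time needed to read the input.

On constant alphabets, contribution (2) is faster than [19] by a factor $\log^{3/2}n/\log\log n$. Contribution (3) combines (2) with the results of [22].

We follow Kempa and Kociumaka [9] in reducing the problem to sorting a locally consistent sample of suffixes and building a wavelet tree. We add three ingredients:

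- Each text symbol moves through the construction while being stored, compressed, in only one place at a time.
- The sorted sample is never stored explicitly. We keep only a document array, as in BWT merging [22].
- The packed wavelet tree construction of [1, 17] is reorganized along heavy paths, so that its cost is governed by the entropy.

Our results are asymptotic, and we have not implemented them. The polylogarithmic query times in (1) have large exponents, and are worse than those of [10]. Alphabets of size $n^{\Theta(1)}$ are not covered.

## 2 Basic Concepts

We use the word RAM with words of $\Theta(\log n)$ bits. Logarithms are binary, $n$ is known and large, and $\sigma=n^{o(1)}$ is a power of two; rounding $\sigma$ up does not change $H_k$. A string is *packed* if it is stored with $\log\sigma$ bits per symbol. We fix
$$\tau=\lfloor\tfrac1{100}\log_\sigma n\rfloor,\qquad \Lambda=\lceil\log^7 n\rceil .$$
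Then $\tau\to\infty$, and a table indexed by strings of $5\tau$ symbols has at most $n^{1/20}$ entries. An amount of space is *negligible* if it is $o(n\log\sigma)$ bits.

The text is $T[1,n]$. Its last symbol $\#$ is the smallest in the alphabet and occurs nowhere else in $T[1,n]$. We set $T[i]=\#$ for $i=0$ and for $i>n$, and write $T[i,j)$ for $T[i]\cdots T[j-1]$. A *position* is an integer in $[1,n]$.

The suffix array $SA$ lists the positions in the lexicographic order of their suffixes, which we call *suffix order*. Its indexes are *rows*, its inverse is $ISA$, and $BWT[r]=T[SA[r]-1]$. We write $LCE(i,j)$ for the length of the longest common prefix of suffixes $i$ and $j$, and set $LCP[r]=LCE(SA[r-1],SA[r])$.

The function $\Psi$ maps the row of $i$ to the row of $i+1$, cyclically. If row $r$ holds the $x$-th smallest suffix starting with $c$, then $\Psi[r]$ is the row of the $x$-th $c$ in $BWT$. Finding the $x$-th $c$ is a *select* query.

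A CST supports access to $T$, $SA$, $ISA$ and $LCP$. It also supports the following suffix tree operations: root, leaf test, parent, first child, next sibling, child by letter, access to edge labels, string depth, suffix link and lowest common ancestor. We refer to [18] for wavelet trees, Elias codes, Elias-Fano sequences and rank/select directories.

We use the periodicity lemma in the following form. If two strings with periods at most $\tau/3$ overlap in at least $\tau$ symbols, then they and their overlap have the same shortest period.

**Entropy.** Among the positions $i$ with $T[i,i+k)=X$, let $p(c\mid X)$ be the fraction with $T[i-1]=c$. If there are no such positions, let $p(\cdot\mid X)$ be uniform. The *price* of the symbol $T[i-1]$ is
$$\log\frac1{p(T[i-1]\mid T[i,i+k))},$$
and $nH_k$ is the total price of $T[0,n)$. Conditioning on the preceding $k$ symbols instead changes this total by $O(k\log n)$ bits.

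Throughout, $k=o(\log_\sigma n)$, so $k\le\tau$. Prices appear only in the analysis, so our bounds hold for all such $k$ at once.

A function $\lambda$ is *admissible* if $\sum_x2^{-\lambda(x)}\le1$. For a sequence $x_1,\dots,x_q$ in which each value $x$ occurs $f(x)$ times, Gibbs' inequality states that
$$\sum_j\log\frac q{f(x_j)}\le\sum_j\lambda(x_j)\qquad\text{for every admissible }\lambda. \tag{1}$$

Our basic container applies the encoding of Ferragina and Venturini [4] to one chunk at a time.

**Lemma 1 (compressed queue).** *A sequence of at most $n\log n$ integers smaller than $n^{1/10}$ can be maintained under three operations, each in amortized constant time: appending, reading by index, and discarding the oldest element. For every admissible $\lambda$, the stored elements $x_1,\dots,x_q$ occupy at most $\sum_j\lambda(x_j)+O(q\log\log n+n^{0.6})$ bits.*

*Proof.* Cut the sequence into chunks of $N=\lceil\sqrt n\rceil$ elements. The last chunk is kept plain until it is full. We then sort its distinct values by decreasing frequency and replace each value with its rank, written in binary. A value of frequency $f$ has rank at most $N/f$, so it takes at most $\log(N/f)+1$ bits. By (1), the chunk takes at most $\sum\lambda(x_j)+N$ bits.

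We add the table of values, the offset of every $\lceil\log n\rceil$-th codeword, and relative offsets for the other codewords. This costs $O(N\log\log n)$ bits and gives constant-time access. A chunk is freed when all its elements have been discarded. The first chunk, the last chunk and the directory of chunks take $O(n^{0.6})$ bits. ∎

Encoded chunks are stored in pages of $\lceil\log n\rceil$ words, drawn from one pool with a free list. Each chunk has a page table of a fixed size, $O(N)$ bits, drawn from a second pool. Thus space freed by one queue can be reused by any other. We never have more than $n^{1/10}$ queues, so the terms $n^{0.6}$ are negligible in total.

For a string $Y$ of length $g$, define
$$\lambda_k(Y)=\min\{g,k\}\log\sigma+\sum_{x=1}^{g-k}\log\frac1{p(Y[x]\mid Y[x+1,x+k+1))}.$$
This function is admissible on the strings of length $g$. It exceeds the price of any occurrence of $Y$ in $T[0,n)$ by at most $k\log\sigma$.

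Append the text to a compressed queue in blocks of $\tau$ symbols. The overhead beyond the prices is
$$O\big((n/\tau)((k+1)\log\sigma+\log\log n)\big)=o(n\log\sigma). \tag{2}$$
We obtain:

**Lemma 2.** *The text can be read and stored in $O(n/\tau)$ time so that any $O(\tau)$ consecutive symbols are accessible in constant time. After any prefix has been discarded, the rest occupies its price plus negligible space.*

## 3 Kempa and Kociumaka's Synchronizing Sets

We sample the text using the following result.

**Theorem 1 (Kempa and Kociumaka [9]).** *Given a string $Z$ over an integer alphabet of size $|Z|^{O(1)}$ and $\tau\le|Z|/2$, one can find deterministically, in $O(|Z|)$ time, a set $S_Z\subseteq[1,|Z|-2\tau+1]$ of size $O(|Z|/\tau)$ such that:*

- *if $Z[i,i+2\tau)=Z[j,j+2\tau)$, then $i\in S_Z$ if and only if $j\in S_Z$;*
- *for $i\le|Z|-3\tau+2$, if $S_Z\cap[i,i+\tau)=\emptyset$, then $Z[i,i+3\tau-1)$ has a period at most $\tau/3$.*

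We cannot afford to run this algorithm on $T$, so we run it on a short summary of $T$.

**Lemma 3.** *In $O(n/\tau)$ time and negligible extra space, we can compute positions $s_1<\dots<s_m=n$, called* anchors*, with $m=O(n/\tau)$, such that:*

*(i) whether a position $i$ is an anchor depends only on $T[i,i+2\tau)$;*

*(ii) if $[i,i+\tau)\subseteq[1,n]$ contains no anchor, then $T[i,i+3\tau-1)$ has a period at most $\tau/3$.*

*Each $s_j$ is accessible in constant time.*

*Proof.* Call *windows* the strings $T[i,i+4\tau)$ for positions $i\equiv1\pmod\tau$. Count the number $f(X)$ of windows equal to each string $X$. Let $Z$ be the concatenation of $\lceil f(X)/\sqrt n\rceil$ copies of each $X$, so that $|Z|=\Theta(\sqrt n)$. Apply Theorem 1 to $Z$. A position $i$ is an anchor if $i=n$, or if $T[i,i+2\tau)$ occurs in $Z$ at an element of $S_Z$.

Property (i) holds because $n$ is the only position holding $\#$. Property (ii) holds because $T[i,i+3\tau-1)$ lies inside a window, and hence occurs in $Z$.

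Suppose that $c$ of the first $\tau$ offsets in a window $X$ start strings selected by $S_Z$. Then $X$ contributes at most $cf(X)$ anchors other than $n$, and at least $cf(X)/\sqrt n$ elements of $S_Z$. Hence $m\le1+\sqrt n\,|S_Z|=O(n/\tau)$.

We list the anchors with one table lookup per window. We store them as an Elias-Fano sequence of $O((n/\tau)\log\tau)$ bits. ∎

Set $s_0=0$. For a position $i$, let $a(i)$ be the first anchor not smaller than $i$; we call it the anchor of $i$.

**Lemma 4.** *If $a(i)-i\ge\tau$, then $T[i,a(i)+2\tau-1)$ has shortest period $\pi\le\tau/3$, and the next symbol of $T$ breaks this period.*

*Proof.* Apply (ii) at each of $i,\dots,a(i)-\tau$, and join the resulting strings by the periodicity lemma. If the next symbol continued the period, then by (i) position $a(i)-\pi\ge i$ would be an anchor. ∎

**Keys and buckets.** A position $i$ is *shallow* if $a(i)<i+\Lambda$, and *deep* otherwise. Its *key* is
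$$T[i,\ \min\{a(i),\,i+\Lambda-1\}+2\tau).$$
The positions that share a key form a *bucket*.

**Items.** Let $g_j=\min\{s_j-s_{j-1},\Lambda\}$. The shallow positions with anchor $s_j$ are those in $(s_j-g_j,s_j]$. Their BWT symbols form the *body* $T[s_j-g_j,s_j)$. The *head* is $T[s_j,s_j+2\tau)$, and the $j$-th *item* is the body followed by the head. Different bodies are disjoint parts of $T[0,n)$.

If $g_j\le\tau$, the *descriptor* of the item is its body. Otherwise, it is the pair $(g_j,T[s_j-g_j])$. In the latter case Lemma 4 applies at $s_j-g_j+1$, so the head determines the period of the rest of the body. In both cases, the head and the descriptor determine the item.

**Lemma 5.**

*(a) Each bucket is a range of consecutive rows, and is entirely shallow or entirely deep. Buckets are ordered as their keys. Inside a shallow bucket, suffixes are ordered as the suffixes at their anchors.*

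*(b) The distinct keys and the distinct items have a total length of at most $n^{1/20}$ bits.*

*(c) No item is a proper suffix of another item.*

*Proof.* (a) The key of $i$ has the form $T[i,i+x+2\tau)$, where none of $i,\dots,i+x-1$ is an anchor. By (i), an occurrence of this key at a position $i'$ has anchors at the same offsets among $0,\dots,x$. Here $i'+x\le n$, because $n$ is an anchor. So $i'$ has the same key as $i$, and if one of them is shallow, then $a(i')-i'=a(i)-i$. All the claims follow.

(b) By Lemma 4, a key is determined by its first $3\tau$ symbols, its length and its last symbol. An item is determined by a head and one of at most $2\sigma^\tau+\Lambda\sigma$ descriptors. So there are at most $n^{0.03+o(1)}$ distinct keys and items, each of polylogarithmic length.

(c) Suppose item $j$ is a proper suffix of item $j'$. Then $g_j<\Lambda$, so item $j$ starts at $s_{j-1}$. Inside item $j'$, its copy starts at a position strictly between $s_{j'-1}$ and $s_{j'}$. If $j>1$, this position is an anchor by (i). If $j=1$, it holds $\#$. Both are impossible. ∎

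## 4 Kosolobov and Sivukhin's Algorithm

Our second tool sorts a few suffixes of a read-only string.

**Theorem 2 (Kosolobov and Sivukhin [13]).** *Let $R$ be a read-only string of length $N$ over an integer alphabet of size $N^{O(1)}$, and let $b\ge\sqrt N$. Deterministically, in $O(N)$ time and $O(b)$ words, one can sort any $b$ suffixes of $R$. Within the same bounds, one can build an index of $O(b)$ words that, with access to $R$, answers LCE queries on $R$ in $O(\lceil N/b\rceil)$ time.*

As in [9], we apply it to a reduced string with one symbol per anchor. Define the *phrases* $U_j=T[s_j,s_{j+1}+2\tau)$ for $j<m$, and $U_m=T[n,n+2\tau)$. By (i), no phrase is a proper prefix of another, and $U_m$ occurs only once. So the suffixes at the anchors compare as the corresponding sequences of phrases.

We encode each phrase by a triple.

- If $|U_j|\le3\tau$, the triple is $U_j$ padded to length $3\tau$, followed by two zeros.
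- Otherwise, Lemma 4 applies at $s_j+1$. The triple is $(U_j[1,3\tau+1),d,c)$, where $c$ is the last symbol of $U_j$. We set $d=|U_j|$ if $c$ is smaller than the symbol that would continue the period, and $d=4n-|U_j|$ if it is larger.

The triples are ordered as the phrases. Indeed, two distinct phrases with the same first component are both longer than $3\tau$ and have the same period. They first differ at the last symbol of the shorter one, or of both if their lengths are equal. The pair $(d,c)$ reflects this comparison.

Let $R[j]$ be the triple of $U_j$, read as a positive integer, and append $\lceil n/\tau\rceil$ zeros to $R$. Then $|R|=\Theta(n/\tau)$. We never store $R$: each symbol is computed in constant time from the stored text, the anchors and a table of periods.

We build the LCE index of $R$ with $b=\lceil n/\log^3n\rceil$. To compute $LCE(i,i')$ for $i\ne i'$, first compare $T[i,a(i)+2\tau)$ with $T[i',a(i')+2\tau)$. By (i), neither is a proper prefix of the other. If they differ, we are done. Otherwise, a query on $R$ finds the first pair of different phrases from $a(i)$ and $a(i')$ onward, and we compare these two phrases.

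Both comparisons are cheap, by Lemma 4. If the two strings agree on their first $3\tau$ symbols, then they agree on everything before the last symbol of the shorter one. We obtain:

**Lemma 6.** *In $O(n/\tau)$ time and negligible extra space, we can build a structure that answers an LCE query on $T$ in $O(\log^3n)$ steps. Each step takes constant time or reads $O(\tau)$ consecutive text symbols.*

## 5 Ranking Deep Suffixes

Deep positions lie in long periodic regions. There are few such regions, so we can spend polylogarithmic time and space on each. The order of periodic suffixes used here is well known [9, 15].

Suppose $s_j-s_{j-1}>\Lambda$. The deep positions with anchor $s_j$ are those in $(s_{j-1},s_j-\Lambda]$. Let $\pi$ be the period given by Lemma 4 at $s_{j-1}+1$. We split these positions into *chains* by their residue modulo $\pi$. A chain of *size* $c$ has the form
$$e,\ e-\pi,\ \dots,\ e-(c-1)\pi,\qquad s_j-\Lambda-\pi<e\le s_j-\Lambda.$$
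We call $e$ its *seed*, and $e-t\pi$ its element of *index* $t$. All elements of a chain have the same key. A chain is *low* if the symbol that breaks the period is smaller than the one that would continue it, and *high* otherwise. There are at most $\tau n/\Lambda\le n/\log^6n$ chains.

Fix a deep bucket. Its key determines $\pi$. The longest prefix with period $\pi$ of the suffix $e-t\pi$ has length $\ell_e+t\pi$, where
$$\Lambda+2\tau-1\le\ell_e<\Lambda+2\tau-1+\pi.$$
So a larger index always means a longer periodic prefix.

It follows that the bucket lists first the elements of the low chains, by increasing index, and then those of the high chains, by decreasing index. Two elements with the same index $t$ share their first $t\pi$ symbols, so they are ordered as their seeds.

Sort the low chains of the bucket by the suffix order of their seeds, and let their sizes be $c_1,c_2,\dots$. The element of index $t$ in chain $x$ is preceded in the bucket by exactly
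$$\sum_y\min\{c_y,t\}+|\{y<x:c_y>t\}|$$
elements. For the high chains, sorted in the same way, the first sum is replaced by $\sum_y\max\{c_y-t-1,0\}$, and we add the number of low elements.

We evaluate these expressions in $O(\log^2n)$ time, using prefix sums over the sorted sizes and a range tree on the points $(y,c_y)$. To map a row back to a position, we binary search first for $t$ and then for $x$. The structures take $O(\log^2n)$ bits per chain. Sorting all the seeds with Lemma 6 takes $O(n/\log^2n)$ time, which dominates the construction.

Finally, the BWT symbol of a deep position is the one dictated by its key and period, except possibly at the positions $s_{j-1}+1$. We compute the ranks of these at most $n/\Lambda$ exceptions. We store them in sorted lists, one per bucket and one per bucket and symbol. Select queries then reduce to binary searches. We obtain:

**Lemma 7.** *In $O(n/\tau)$ time and negligible extra space, we can build a structure that does not need the text and supports the following in polylogarithmic time:*

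- *mapping a deep position to its bucket and its rank there, and back;*
- *select on the part of the BWT that belongs to any deep bucket.*

## 6 Sorting the Items

We now replace the text with its items, arranged in the suffix order of their anchors. Storing this order explicitly could take $\Theta(n\log\sigma)$ bits, which is too much.

Split the anchors, in text order, into $G=O(1/\epsilon)$ *groups* of at most $b=\lceil\epsilon n/\tau\rceil$ anchors each. We first compute the *document array* $DA[1,m]$, where $DA[x]$ is the group of the $x$-th anchor in suffix order. It takes $O(m\log\log n)$ bits, which is negligible.

To compute $DA$, we process one group $A$ at a time and keep a counter for each of its anchors. For every group $B$, including $A$ itself, we sort $A\cup B$ by applying Theorem 2 to $R$. We then add to each counter the number of anchors of $B$ that precede that anchor. In the end the counters give the ranks of the anchors of $A$, and we write $A$ at these ranks in $DA$. Overall this takes $O(G^2n/\tau)$ time and $O(b)$ words, that is, $O(\epsilon n\log\sigma)$ bits.

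An anchor $s_j$ is *marked* if $j=m$ or $j$ is a multiple of $\lceil\log^2n\rceil$. During the above computation we save the ranks of the marked anchors. We also count the anchors with each head.

Next we process the groups from left to right. For each group:

1. Sort its anchors, applying Theorem 2 to the suffix of $R$ that starts at its first anchor.
2. Copy their descriptors, in this order, into a plain array of $O(b)$ words.
3. Discard the text blocks that lie entirely before its last anchor.
4. Append the descriptors to a compressed queue reserved for this group.

Steps 1 and 2 read nothing before the last anchor of the previous group, so the text they need is still stored.

To bound the size of the queues, let $\lambda(Y)=\lambda_k(Y)+\log(2\tau)$ for a descriptor that is a body $Y$, and let $\lambda=\log(2\Lambda\sigma)$ for the other descriptors. This function is admissible. It exceeds the price of the body by $O((k+1)\log\sigma+\log\log n)$. By Lemma 1 and (2), the queues occupy the price of the bodies they describe plus negligible space. Apart from one block, those bodies are disjoint from the text that remains.

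To extract the $x$-th item in suffix order, we remove the oldest descriptor from queue $DA[x]$. Heads are nondecreasing in suffix order, so the head counts give the head. We obtain:

**Lemma 8.** *In $O(\epsilon^{-2}n/\tau)$ time and $nH_k+(O(\epsilon)+o(1))n\log\sigma$ bits, we can replace the stored text with a structure that returns the items in the suffix order of their anchors. Each item is returned as a head and a descriptor, in amortized constant time. During extraction, the structure occupies the price of the remaining bodies plus negligible space.*

## 7 Building Wavelet Tries

Let $v_1,\dots,v_q$ be a sequence of leaves of a binary trie. Its *wavelet trie* [6] stores a bitvector at each internal node $u$. This bitvector lists, in order, the direction taken at $u$ by each $v_j$ that lies below $u$.

The method of [1, 17] spends $O(1/\sqrt{\log n})$ time per output bit. We pay this rate only per bit of entropy, and $O(1/\log n)$ per output bit.

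**Lemma 9.** *Consider a binary trie with at most $n^{1/20}$ nodes and height $h\le\log^8n$. Suppose its leaves have positive integer weights $f(v)$ with sum $F\le n$. Let $d(v)$ be the depth of leaf $v$, and let $y(v)=\log(F/f(v))$. After $O(n^{1/5})$ time of preprocessing, the packed wavelet trie of any sequence of $q\le\sqrt n$ leaves can be computed using $O(n^{0.6})$ bits, in time*
$$O\Big(n^{1/10}+\sum_{j=1}^q\Big(1+\frac{y(v_j)}{\sqrt{\log n}}+\frac{d(v_j)}{\log n}\Big)\Big).$$

*Proof.* Let $L=\lceil\sqrt{\log n}\rceil$. A *pass* takes a packed list of fields of at most $2L$ bits each. According to a fixed function, it either drops each field or replaces it with a field that is no longer. With a table of $n^{1/10}$ entries, a pass over $x$ bits takes $O(1+x/\log n)$ time.

We will use $n^{1/20}\,\mathrm{polylog}\,n$ passes, all determined by the trie. Their tables are built during preprocessing, and their additive constants are covered by the term $n^{1/10}$.

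*Routes.* Give each node the total weight of the leaves below it. Decompose the trie into heavy paths by always continuing to a heaviest child.

On a heavy path $u_0,\dots,u_\ell$, a leaf below $u_0$ takes *exit* $e<\ell$ if it lies below the other child of $u_e$. The leaf $u_\ell$ takes exit $\ell$. Let $w_e$ be the fraction of the weight of $u_0$ that takes exit $e$. Give each exit with $w_e>0$ a codeword of length
$$1+\lceil\log\min\{1/w_e,\ h+1\}\rceil.$$
A prefix code with these lengths exists, because $\frac12\sum_e\max\{w_e,1/(h+1)\}\le1$. Each codeword has at most $L$ bits, and at most $\log(1/w_e)+2$ bits.

The *route* of a leaf $v$ is the concatenation of the codewords of its exits. The fractions $w_e$ of these exits multiply to $f(v)/F$, and all but the last are at most $1/2$. Hence $v$ meets at most $y(v)+1$ heavy paths, and its route has at most $3y(v)+2$ bits.

*Computing the exits.* Consider the trie of the routes. For an internal node $x$ of depth $d$, let $d_0=L\lfloor d/L\rfloor$. Let $A_x$ be the packed list that contains, for each $v_j$ whose route passes through $x$, the $2L$ route bits that follow the first $d_0$, padded with zeros.

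We fill the lists at depths divisible by $L$ directly, by scanning $v_1,\dots,v_q$. This takes $O(1+y(v_j)/L)$ time for $v_j$. Every other list is obtained from its parent's list by a pass. Leaf $v_j$ takes part in $O(y(v_j)+1)$ of these passes, with $2L$ bits each time. Its share of their cost is therefore $O((y(v_j)+1)/L)$.

Each heavy path corresponds to the node $x$ at which its codewords begin. The next codeword lies entirely within each field of $A_x$. So one more pass yields the list of exits of all $v_j$ that enter the path.

*From exits to bitvectors.* Fix a heavy path $u_0,\dots,u_\ell$, and let $J=\lceil\log(h+1)\rceil$. Consider the dyadic intervals $I=[a,a+2^i)\subseteq[0,2^J)$ with $a<\ell$. Let $E_I$ list the values $\min\{e-a,2^i\}$ for the exits $e\ge a$, in order, using $i+1$ bits each.

The list of $[0,2^J)$ is the list of exits. The list of each half of $I$ is obtained from $E_I$ by a pass. The list of $[a,a+1)$ holds 0 for the leaves that leave the path at $u_a$, and 1 for those that continue. Up to complementation, this is the bitvector of $u_a$.

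An exit $e$ appears in at most $1+e/2^i$ lists of level $i$. It therefore accounts for
$$\sum_{i\le J}(1+e/2^i)(i+1)=O(e+J^2)$$
bits. The exits of $v_j$ sum to at most $d(v_j)$. So $v_j$ accounts for $O(d(v_j)+(y(v_j)+1)J^2)$ bits over all paths. Since $J^2=O(\sqrt{\log n})$, the time bound follows.

All the lists together take $n^{0.55}\,\mathrm{polylog}\,n$ bits. ∎

## 8 Building the BWT

Algorithm 1 summarizes the construction.

> **Algorithm 1.** `Build(T)`
> 1. Read $T$ into a compressed queue (Lemma 2).
> 2. Compute the anchors, and count the occurrences of each item (Lemma 3).
> 3. Build the LCE index and rank the deep suffixes (Lemmas 6 and 7).
> 4. Replace the text with the sorted items (Lemma 8).
> 5. Extract the items, and append each symbol of each body to its bucket.

The item counts and the chains determine how many times each symbol occurs in the BWT of each bucket. We tabulate these numbers and their prefix sums in key order. By Lemma 5(b), this takes negligible space and $o(n/\tau)$ time. The table gives the first row of each bucket, and it reduces select on the whole BWT to select inside one bucket.

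Deep buckets are handled by Lemma 7, so it remains to implement step 5.

**Lemma 10.** *A representation of the BWT that takes $nH_k+o(n\log\sigma)$ bits and supports select in polylogarithmic time can be built in*
$$O\big(n\min\{1,H_k/\sqrt{\log n}\}+\epsilon^{-2}n/\tau\big)$$
*time and $nH_k+(O(\epsilon)+o(1))n\log\sigma$ bits.*

*Proof.* For each head $X$, form the binary trie of the bodies that have head $X$. Each body is read from its last symbol to its first, and each symbol is spelled with $\log\sigma$ bits. By Lemma 5(c), the bodies are the leaves. We weight each leaf by its number of occurrences as an item.

Let $\mathcal H$ be the sum, over all $m$ items, of the values $y(v)$ of Lemma 9. We compute this sum with each term rounded down. If the result is at most $n\sqrt{\log n}$, we use the *bitwise method* below. Otherwise, we use the *symbolwise method*.

*Correctness.* Let $u$ be an internal node reached by reading a string $Y$ of whole symbols in the trie of $X$. The items below $u$ correspond one-to-one to the positions with key $YX$: item $j$ corresponds to position $s_j-|Y|$. The next symbol read from the body is the BWT symbol of that position. Every shallow position arises in this way.

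By Lemma 5(a), processing the items in suffix order delivers the symbols of each bucket in row order. In particular, the $\log\sigma$ levels of the wavelet trie that start at $u$ form the wavelet tree of the BWT of bucket $YX$.

*Prices of bits.* A key has at least $2\tau\ge k$ symbols, so all BWT symbols in a bucket are priced by one distribution $p(\cdot\mid X')$. At each node of the bucket's wavelet tree, this distribution induces a conditional distribution of the next bit. Define the price of a bit as the logarithm of the inverse of its conditional probability. By the chain rule, the prices of the bits of a symbol add up to the price of the symbol.

These conditional distributions define a random descent in each trie. The price of a body is the logarithm of the inverse of the probability of reaching its leaf. Hence prices are admissible on the leaves of each trie, and (1) gives
$$\mathcal H\le nH_k\le n\log\sigma. \tag{3}$$

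*The bitwise method.* Cut the sorted items into $O(\sqrt n)$ batches. Each batch has at most $\sqrt n$ items, all with the same head. We apply Lemma 9 to each batch. We append each resulting bitvector to a compressed queue belonging to its trie node, in blocks of $\lfloor\frac1{10}\log n\rfloor$ bits.

The bodies have at most $n\log\sigma$ bits in total, so the time is $O(n/\tau+\mathcal H/\sqrt{\log n})$. By (3) and the choice of method, this is within the claimed bound.

At a fixed node, the price of a block is an admissible function. By Lemma 1, these queues occupy the price of the processed bodies plus $O(n\log\sigma\log\log n/\log n)$ bits. By Lemma 8, the unprocessed bodies also occupy their price plus negligible space. The total is thus always at most $nH_k+o(n\log\sigma)$ bits.

At the end, we store the number of ones before every $\lceil\log^2n\rceil$-th block of each queue. Select on a bitvector is then a binary search followed by a scan. Select in a bucket takes $\log\sigma$ such queries.

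*The symbolwise method.* Here (3) gives $\log\sigma\ge H_k>\sqrt{\log n}$, so we can afford $O(n)$ time and $O(n\log\log n)$ extra bits.

For each bucket and each symbol, we keep the gaps between consecutive occurrences of the symbol in the bucket. The gaps are Elias $\delta$-coded, as in [25], and stored in linked pages. Each body symbol is appended in constant time, using a precomputed list of buckets and symbols for each distinct item.

Suppose a bucket currently holds $x$ symbols, of which $x_c$ equal $c$. By concavity, its lists take at most
$$\sum_cx_c\log(x/x_c)+O(x\log\log n)$$
bits. By (1), the first term is at most the price of those symbols. So the same space bound holds as before. Sampling every $\lceil\log n\rceil$-th element of each list takes $O(n)$ bits and supports select. ∎

We can also produce the BWT in plain form.

**Theorem 3.** *Let $\sigma=n^{o(1)}$. The packed BWT can be computed deterministically in $O(n\min\{1,\log\sigma/\sqrt{\log n}\})$ time in either of the following ways:*

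- *reading the packed text once and streaming out the BWT, using $nH_k+o(n\log\sigma)$ bits for every $k=o(\log_\sigma n)$;*
- *overwriting the packed text, using $o(n\log\sigma)$ additional bits.*

*Proof.* Run Algorithm 1 with $\epsilon=(\log_\sigma n)^{-1/4}$. Then $\epsilon=o(1)$, and $\epsilon^{-2}n/\tau=O(n\sqrt{\log\sigma/\log n})$ is within the time bound. Use the bitwise method if $\log\sigma\le\sqrt{\log n}$, and the symbolwise method otherwise.

Decode the buckets in key order, at most $\sqrt n$ rows at a time, discarding what has been decoded:

- In a deep bucket, write the default symbol and patch the exceptions.
- With the symbolwise method, advance each of the bucket's $\sigma$ lists through the current rows. This takes $O(n)$ time overall.
- With the bitwise method, first count top-down how many bits of each wavelet tree node belong to the current rows. Then interleave the packed symbol lists of the children bottom-up, by table lookups. This takes $O(n\log\sigma/\log n)$ time per level, and hence $O(n\log\sigma/\sqrt{\log n})$ overall.

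By the estimates in Lemma 10, the undecoded part always occupies at most its price plus negligible space.

For the second claim, note that our space estimates hold for any conditional distributions in place of $p$. Take the uniform ones, so that every symbol has price $\log\sigma$, the same as in packed form. Add the pages of the input array to the pool as they are read, and write the output into pages from the pool. The total never exceeds $n\log\sigma+o(n\log\sigma)$ bits. Finally, move the output pages to their places, using a table of page destinations and one spare page. ∎

## 9 Building the Compressed Suffix Tree

Algorithm 1 leaves behind the anchors, the ranks of the marked anchors, the LCE index of $R$, the structure of Lemma 7, and the compressed BWT. All but the last are negligible. They suffice to emulate the suffix tree. Every operation below takes polylogarithmic time.

**Suffix array and text.** Select on the BWT gives $\Psi$. The key of an anchor is its head, and that bucket contains exactly the anchors with this head. So the saved ranks and the head counts give the row of every marked anchor.

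Call a position *known* if it is deep or a marked anchor. We can recognize known positions and their rows, and convert between the two, by binary search and Lemma 7. Any $\Lambda\lceil\log^2n\rceil$ consecutive positions include a known one. Indeed, if they are all shallow, then they include $\lceil\log^2n\rceil$ consecutive anchors.

To compute $SA[r]$, apply $\Psi$ until a known position is reached, and subtract the number of steps. To compute $ISA[i]$, start from the nearest known position at or before $i$, cyclically, and apply $\Psi$. The symbol $T[i]$ is the first symbol of the suffix in row $ISA[i]$. Lemma 6 now supports $LCE$, and hence $LCP$, without the stored text.

**Tree operations.** As in [5], we represent a node by its range of rows $[l,r]$. The root is $[1,n]$, and the leaves are the ranges with $l=r$. The string depth $d$ of a node is $LCE(SA[l],SA[r])$, or $n-SA[l]+1$ for a leaf. Edge labels are read from $T$.

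Let $\mathtt{expand}(x,t)$ be the range of rows whose suffixes share their first $t$ symbols with the suffix in row $x$. It is found by two binary searches with LCE queries. Then:

- The parent is $\mathtt{expand}(l,d')$ with $d'=\max\{LCP[l],LCP[r+1]\}$, where undefined entries count as 0.
- The first child is $\mathtt{expand}(l,d+1)$.
- The next sibling is $\mathtt{expand}(r+1,d'+1)$, provided that row $r+1$ lies in the parent.
- The child by a given letter is found by binary search on $T[SA[x]+d]$ for $x\in[l,r]$.
- The suffix link is $\mathtt{expand}(\Psi[l],d-1)$.
- The lowest common ancestor of two distinct nodes is $\mathtt{expand}(x,LCE(SA[x],SA[x']))$, where $x$ and $x'$ are the smallest and largest rows in their ranges.

Combining this with Lemma 10, and dividing $\epsilon$ by a constant, we obtain our main result:

**Theorem 4.** *Let $T$ be a packed text of length $n$ over an alphabet of size $\sigma=n^{o(1)}$, and let $1/\log n\le\epsilon\le1$. Reading $T$ once, we can deterministically build a compressed suffix tree that takes $nH_k+o(n\log\sigma)$ bits and supports its operations in polylogarithmic time. The construction takes*
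$$O\left(n\cdot\min\{1,\,H_k/\sqrt{\log n}\}+\epsilon^{-2}\,n/\log_\sigma n\right)$$
*time and $nH_k+(\epsilon+o(1))\,n\log\sigma$ bits in total. The bounds hold for all $k=o(\log_\sigma n)$ simultaneously.*

Finally, we consider Sadakane's CST [26], which offers constant-time navigation. Besides a compressed suffix array, it stores the permuted LCP bitvector and the tree topology, which take $6n+o(n)$ bits together.

Prezza and Rosone [22] build these two components from a wavelet tree of the BWT. For any $0<\epsilon\le1$, their algorithms take $O(n(\log\sigma+\epsilon^{-1}\log\log n))$ time and $(\epsilon+o(1))n\log\sigma$ bits on top of the input and the output. They access the BWT only through wavelet tree operations, so it suffices to give them a compressed wavelet tree.

We stream the BWT of Theorem 3, symbol by symbol, into a single wavelet tree whose bitvectors are kept in compressed queues. This takes $O(n\log\sigma)$ time.

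Rows whose suffixes share their first $k$ symbols are consecutive. Hence, in each node, all but $\sigma^k$ chunks are priced by a single distribution. The proof of Lemma 1 applies to each such chunk separately, and the other chunks take $o(n)$ bits in total. So the new tree occupies the price of the streamed rows plus negligible space. Meanwhile, the old representation occupies the price of the remaining rows plus negligible space.

The queues give constant-time access to any $O(\log n)$ consecutive bits. Standard directories of negligible size therefore support rank and select in constant time per level. One traversal of the text with $\Psi$ collects the suffix array samples, and we then run the algorithms of [22]. We obtain:

**Theorem 5.** *Let $\sigma=n^{o(1)}$, $k=o(\log_\sigma n)$ and $0<\epsilon\le1$. Reading the packed text once, we can build Sadakane's compressed suffix tree in $O(n(\log\sigma+\epsilon^{-1}\log\log n))$ time and $nH_k+6n+(\epsilon+o(1))\,n\log\sigma$ bits in total.*

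## References

[1] M. Babenko, P. Gawrychowski, T. Kociumaka, and T. Starikovskaya. Wavelet trees meet suffix trees. In *SODA*, 2015.

[2] D. Belazzougui. Linear time construction of compressed text indices in compact space. In *STOC*, 2014.

[3] M. Burrows and D. J. Wheeler. A block-sorting lossless data compression algorithm. Technical report, DEC Systems Research Center, 1994.

[4] P. Ferragina and R. Venturini. A simple storage scheme for strings achieving entropy bounds. *Theor. Comput. Sci.*, 372(1), 2007.

[5] J. Fischer, V. Mäkinen, and G. Navarro. Faster entropy-bounded compressed suffix trees. *Theor. Comput. Sci.*, 410(51), 2009.

[6] R. Grossi and G. Ottaviano. The wavelet trie: maintaining an indexed sequence of strings in compressed space. In *PODS*, 2012.

[7] W.-K. Hon, T.-W. Lam, K. Sadakane, W.-K. Sung, and S.-M. Yiu. A space and time efficient algorithm for constructing compressed suffix arrays. *Algorithmica*, 48(1), 2007.

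[8] D. Kempa. Optimal construction of compressed indexes for highly repetitive texts. In *SODA*, 2019.

[9] D. Kempa and T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. In *STOC*, 2019.

[10] D. Kempa and T. Kociumaka. Breaking the $O(n)$-barrier in the construction of compressed suffix arrays and suffix trees. In *SODA*, 2023.

[11] D. Kempa and T. Kociumaka. Constant-time inverse suffix array queries in compact space and sublinear-time construction of suffix array indexes. arXiv:2608.19123, 2026.

[12] D. Köppl and T. I. Revisiting (bijective) Burrows-Wheeler transform space-time trade-off constructions. arXiv:2611.02969, 2026.

[13] D. Kosolobov and N. Sivukhin. Construction of sparse suffix trees and LCE indexes in optimal time and space. In *CPM*, 2024.

[14] V. Mäkinen and G. Navarro. Dynamic entropy-compressed sequences and full-text indexes. *ACM Trans. Algorithms*, 4(3), 2008.

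[15] M. A. Maniscalco and S. J. Puglisi. An efficient, versatile approach to suffix sorting. *ACM J. Exp. Algorithmics*, 12, 2008.

[16] J. I. Munro, G. Navarro, and Y. Nekrich. Space-efficient construction of compressed indexes in deterministic linear time. In *SODA*, 2017.

[17] J. I. Munro, Y. Nekrich, and J. S. Vitter. Fast construction of wavelet trees. *Theor. Comput. Sci.*, 638, 2016.

[18] G. Navarro. *Compact Data Structures: A Practical Approach*. Cambridge University Press, 2016.

[19] G. Navarro and Y. Nekrich. Optimal dynamic sequence representations. *SIAM J. Comput.*, 43(5), 2014.

[20] T. Nishimoto, S. Kanda, and Y. Tabei. An optimal-time RLBWT construction in BWT-runs bounded space. In *ICALP*, 2022.

[21] A. Policriti, N. Gigante, and N. Prezza. Average linear time and compressed space construction of the Burrows-Wheeler transform. In *LATA*, 2015.

[22] N. Prezza and G. Rosone. Space-efficient construction of compressed suffix trees. arXiv:1908.04686, 2019.

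[23] L. M. S. Russo, G. Navarro, and A. L. Oliveira. Fully compressed suffix trees. *ACM Trans. Algorithms*, 7(4), 2011.

[24] L. M. S. Russo, G. Navarro, and A. L. Oliveira. Dynamic fully-compressed suffix trees. In *CPM*, 2008.

[25] K. Sadakane. New text indexing functionalities of the compressed suffix arrays. *J. Algorithms*, 48(2), 2003.

[26] K. Sadakane. Compressed suffix trees with full functionality. *Theory Comput. Syst.*, 41(4), 2007.
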